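\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}{Claim}[Thm]
\numberwithin{equation}{section}

\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\FRP}{\mathsf{FRP}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\LT}{{<}\,}
\newcommand{\ctbl}[1]{[#1]^{\aleph_0}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}

\title{The Weak Reflection Principle implies\\
the Fodor-type Reflection Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

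\begin{document}
\maketitle

\begin{abstract}
The Weak Reflection Principle $\WRP$ says that every stationary set of
countable sets reflects to a set of cardinality $\aleph_1$ containing
$\omega_1$. Many applications of stationary reflection pass through the
Fodor-type Reflection Principle $\FRP$, whose usual derivation requires
reflection points of uncountable cofinality.

We prove in $\ZFC$ that $\WRP$ implies $\FRP$. Thus $\WRP$ alone gives Shelah's
Strong Hypothesis and the reflection theorems for metrizability of locally
compact spaces, for coloring numbers of graphs and for openly generated Boolean
algebras. The implication holds for every regular reflection cardinal
$\kappa\geq\aleph_2$, and so also for reflection below a large continuum.

We also prove that, for $2\leq n<\omega$, weak reflection at $\omega_{n+1}$
implies that every stationary subset of $\ctbl{\omega_n}$ reflects to a set of
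cofinality $\omega_1$. No cardinal arithmetic is assumed. By a theorem of
Krueger, the passage to the next cardinal is necessary for $n=2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our notation is mostly that of Fuchino, Ottenbreit Maschio Rodrigues and Sakai
\cite{FOS}. A set $S\subseteq\ctbl{A}$ \emph{reflects to} an uncountable
$X\subseteq A$ if $S\cap\ctbl{X}$ is stationary in $\ctbl{X}$. For a set $I$ of
ordinals, $\cf(I)$ is the cofinality of its order type. We write
$E^\lambda_\omega$ for $\{\delta<\lambda:\cf(\delta)=\omega\}$.

The L\"owenheim-Skolem theorems for stationary logic studied in \cite{FOS} are
characterized by diagonal reflection to internally club or internally
stationary sets (Theorem 1.1 and Proposition 3.1 in \cite{FOS}). The reflection
cardinal $\kappa$ can be $\aleph_2$, or it can be a very large continuum. If we
reflect only one stationary set at a time and drop the internal requirements on
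the reflection point, we are left with the following principle. Here
$\kappa\geq\aleph_2$ is regular and $\mu\geq\kappa$ is a cardinal.

\begin{description}
\item[$\WRP(\LT\kappa,\mu)$:] \emph{Every stationary $S\subseteq\ctbl{\mu}$
reflects to some $X\in[\mu]^{<\kappa}$ with $\omega_1\subseteq X$.}
\end{description}

We write $\WRP(\mu)$ for $\WRP(\LT\aleph_2,\mu)$. This case goes back to
Foreman, Magidor and Shelah \cite{FMS}, and is called $\RP(\mu)$ in \cite{Jech}
and \cite{FOS}. Following \cite{FJSSU} and \cite{Krueger}, we reserve that name
for a stronger statement about regular $\lambda\geq\aleph_2$:

\begin{description}
\item[$\RP(\lambda)$:] \emph{Every stationary $S\subseteq\ctbl{\lambda}$
reflects to some $X\in[\lambda]^{\aleph_1}$ with $\omega_1\subseteq X$ and
$\cf(X)=\omega_1$.}
\end{description}

A \emph{ladder system} on $E\subseteq E^\lambda_\omega$ is a sequence
$c=\langle c_\delta:\delta\in E\rangle$ in which each $c_\delta$ is a countable
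cofinal subset of $\delta$. For such $c$, let
\begin{equation}\label{eq:Sc}
S_c=\{x\in\ctbl{\lambda}:\sup x\in E\text{ and }c_{\sup x}\subseteq x\}.
\end{equation}
For regular $\lambda\geq\kappa$, the Fodor-type Reflection Principle is:

\begin{description}
\item[$\FRP(\LT\kappa,\lambda)$:] \emph{For every ladder system $c$ on a
stationary $E\subseteq E^\lambda_\omega$, the set $S_c$ reflects to some
$I\in[\lambda]^{<\kappa}$ with $\cf(I)>\omega$.}
\end{description}

Again $\FRP(\lambda)$ stands for $\FRP(\LT\aleph_2,\lambda)$. This principle was
introduced in \cite{FJSSU}; we recall its original wording in
Section~\ref{sec:ladder}. When the parameter $\mu$ or $\lambda$ is omitted, a
principle is asserted for all admissible values of that parameter.

$\FRP$ was isolated from applications of Fleissner's Axiom R, such as those in
\cite{Fleissner} and \cite{Balogh}. Its scope is illustrated by the next theorem.

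\begin{Thm}[\cite{FJSSU}, \cite{FSSU}, \cite{FR}]\label{thm:known}
$\RP(\lambda)$ implies $\FRP(\lambda)$, and $\FRP$ implies each of the
following.
\begin{enumerate}
\item[\rm(a)] A locally compact Hausdorff space is metrizable if all of its
subspaces of cardinality $\leq\aleph_1$ are metrizable.
\item[\rm(b)] A graph has countable coloring number if all of its subgraphs of
cardinality $\leq\aleph_1$ do.
\item[\rm(c)] A Boolean algebra is openly generated if and only if it is
$\aleph_2$-projective.
\item[\rm(d)] Shelah's Strong Hypothesis: $\mathrm{pp}(\nu)=\nu^+$ for every
singular cardinal $\nu$.
\end{enumerate}
\end{Thm}

The derivation of $\FRP(\lambda)$ from $\RP(\lambda)$ rests on the cofinality
clause. Indeed, $S_c$ reflects to $\omega_1\cup c_\delta$ for every
$\delta\in E$ above $\omega_1$, so applying $\WRP(\lambda)$ to $S_c$ gives no
information. The problem is therefore whether $\WRP$ can produce better
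reflection points than its statement promises. Versions of this problem are
discussed in \cite{FT}, \cite{KLY}, \cite{Krueger} and \cite[Section 6]{Cox}.
The closest earlier results are these.

\begin{Thm}\label{thm:earlier}
{\rm(1) (Foreman and Todor\v{c}evi\'c \cite{FT})} The version of $\WRP$ in which
any three stationary sets reflect simultaneously implies $\RP$.

{\rm(2) (K\"onig, Larson and Yoshinobu \cite{KLY})} If
$2^{\aleph_1}=\aleph_2$, then $\WRP(\omega_2)$ implies $\RP(\omega_2)$.

{\rm(3) (Krueger \cite{Krueger})} Relative to a supercompact cardinal, it is
consistent that $\WRP(\omega_2)$ holds and $\RP(\omega_2)$ fails.
\end{Thm}

Some consequences of $\FRP$ have been obtained from $\WRP$ by separate
arguments, notably the Singular Cardinal Hypothesis (Shelah \cite{ShSCH}). We
show that all of them follow.\footnote{The survey \cite{Honzik} names $\WRP$
together with $\RP$ among the principles stronger than $\FRP$. The argument in
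\cite{FJSSU} uses the cofinality clause, however, and we know of no earlier
proof without it.} Our results are the following theorems of $\ZFC$:
\begin{align}
\WRP(\LT\kappa,2^\lambda)&\ \Rightarrow\ \FRP(\LT\kappa,\lambda)
 &&\text{for regular }\lambda\geq\kappa\geq\aleph_2
 &&\text{(Theorem \ref{thm:main})},\label{eq:A}\\
\WRP(\omega_{n+1})&\ \Rightarrow\ \RP(\omega_n)
 &&\text{for }2\leq n<\omega
 &&\text{(Theorem \ref{thm:RP})}.\label{eq:B}
\end{align}
By \eqref{eq:B}, Krueger's separation disappears as soon as weak reflection
holds at $\omega_3$. We do not decide whether $\WRP$ implies $\RP(\lambda)$ for
all regular $\lambda>\aleph_\omega$.

A natural way to avoid reflection points of countable cofinality is to thin out
the given stationary set until the supremum function is one-to-one on it. Gitik
and Rinot \cite{GR} showed that this can be impossible. In the proof of
\eqref{eq:A} we allow such reflection points and repair them afterwards, by
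repeatedly adding their suprema to them.

We shall need one known consequence of weak reflection.

\begin{Thm}[Todor\v{c}evi\'c; Theorem 37.18 in \cite{Jech}]\label{thm:Tod}
$\WRP(\omega_2)$ implies $2^{\aleph_0}\leq\aleph_2$.
\end{Thm}

The following elementary facts are used without further mention. A subset of
$\ctbl{A}$ is stationary if and only if, for every countable family of finitary
functions on $A$, it has a member closed under that family. Stationarity is
preserved by lifting and projection. Hence $\WRP(\LT\kappa,\mu)$ passes to
smaller $\mu$. It also applies to any set of cardinality $\mu$ containing
$\omega_1$. Finally, if $S$ reflects to $X$ and all members of $S$ are closed
under a finitary function, then so is $X$.

\section{Adding suprema to elementary submodels}\label{sec:sup}

In this section we work in $\ZFC$. Fix a regular $\lambda\geq\aleph_2$, a
stationary $E\subseteq E^\lambda_\omega$ and a ladder system $c$ on $E$. Let
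$H=\mathcal{H}(\lambda^+)$. Then $|H|=2^\lambda$, and every function from
$\lambda$ to $H$ is an element of $H$. Fix a well-ordering $\lhd$ of $H$, and let
$\sk(A)$ be the Skolem hull of $A$ in $\langle H,\in,\lhd\rangle$.

Suppose that $X=\sk(X)$ and $|X|<\lambda$. By recursion on $i\leq\omega_1$,
define
\begin{equation}\label{eq:iter}
X^i=\sk\bigl(X\cup\{\delta_k(X):k<i\}\bigr),\qquad
\delta_i(X)=\sup(X^i\cap\lambda).
\end{equation}
The set $X^i\cap\lambda$ has cardinality $<\lambda$ and has no largest element.
Thus $\langle\delta_i(X):i\leq\omega_1\rangle$ is a strictly increasing
continuous sequence of ordinals below $\lambda$. Let
\begin{equation}\label{eq:Tc}
T_c=\{N\in\ctbl{H}:N=\sk(N),\text{ and }N^i\cap\lambda\in S_c
\text{ for all }i\leq N\cap\omega_1\}.
\end{equation}

\begin{Prop}\label{prop:stat}
$T_c$ is stationary in $\ctbl{H}$.
\end{Prop}

This extends H.~Friedman's theorem \cite{Friedman} that $E$ contains closed sets
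of all countable successor order types. The proof uses a closed game. The
determinacy argument follows a familiar pattern (see Veli\v{c}kovi\'c
\cite{Vel}). What matters here is that Player II can represent an arbitrary set
as $g(\delta)$ without adding ordinals in the interval $[\delta,\lambda)$.

An \emph{algebra} is a countable family $\calF$ of finitary functions on $H$
which includes the Skolem functions. We write $\cl_\calF(A)$ for the closure of
$A$ under $\calF$. Note that every finite subset of $\cl_\calF(A)$ is an element
of $\cl_\calF(A)$.

\begin{Lemma}\label{lem:game}
For every algebra $\calF$ there are families $\calW_\delta$, $\delta<\lambda$,
of finite subsets of $H$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $p\in\calW_\delta$, then $p\cap\lambda\subseteq\delta$.
\item[\rm(2)] If $p\in\calW_\delta$ and $a\in\cl_\calF(p\cup\delta)$, then
$p\cup\{a\}\in\calW_\delta$.
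\item[\rm(3)] If $p\in\calW_\delta$ and $a\in H$, then there is
$g:\lambda\to H$ such that $g(\delta)=a$ and $p\cup\{g\}\in\calW_\delta$.
\item[\rm(4)] For every finite $p\subseteq H$, the set
$\{\delta<\lambda:p\in\calW_\delta\}$ contains a club.
\end{enumerate}
\end{Lemma}

\begin{proof}
For finite $p\subseteq H$ and $\delta<\lambda$, consider the following game
$G(p,\delta)$ of length $\omega$. In round $n$, Player I chooses $a_n\in H$, and
Player II answers with a function $g_n:\lambda\to H$ such that
$g_n(\delta)=a_n$. Player II wins if
\begin{equation}\label{eq:win}
\cl_\calF\bigl(p\cup\delta\cup\{g_n:n<\omega\}\bigr)\cap\lambda=\delta.
\end{equation}
A failure of \eqref{eq:win} is witnessed after finitely many rounds. So the game
is determined, by the Gale-Stewart Theorem. Let $\calW_\delta$ be the set of
those $p$ for which II has a winning strategy in $G(p,\delta)$.

Clause (1) is immediate. In (2), the games $G(p,\delta)$ and
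$G(p\cup\{a\},\delta)$ are the same. For (3), let $g$ be the answer of a winning
strategy to the first move $a$. The rest of that strategy wins
$G(p\cup\{g\},\delta)$.

Suppose that (4) fails for $p$. Then there is a stationary $B\subseteq\lambda$
such that I has a winning strategy $\sigma_\delta$ in $G(p,\delta)$ for each
$\delta\in B$. Define $g_n:\lambda\to H$ by recursion on $n$:
\[
g_n(\delta)=
\begin{cases}
\sigma_\delta(g_0,\dots,g_{n-1}),&\text{if }\delta\in B;\\
\emptyset,&\text{otherwise.}
\end{cases}
\]
For every $\delta\in B$, the single sequence $\langle g_n:n<\omega\rangle$ is a
legal play of II against $\sigma_\delta$. Hence \eqref{eq:win} fails for all
$\delta\in B$. But $\calF$ and $p\cup\{g_n:n<\omega\}$ are countable and do not
depend on $\delta$, so \eqref{eq:win} holds for club many $\delta<\lambda$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stat}]
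Let $\calF_0$ be an algebra. We shall find $N\in T_c$ closed under $\calF_0$.

By recursion on $i<\omega_1$ we define algebras $\calF_i$ and functions $R_i$,
$D_i$. Let
\[
\calF_i=\calF_0\cup\{R_k,D_k:k<i\},
\]
and let $\langle\calW^i_\delta:\delta<\lambda\rangle$ be given by
Lemma~\ref{lem:game} for $\calF_i$. For $p\in\calW^i_\delta$ and $a\in H$, let
$R_i(p,\delta,a)$ be a function $g$ as in clause (3) of that lemma. For finite
$p\subseteq H$, let $D_i(p)$ be the least $\delta\in E$ with
$p\in\calW^i_\delta$. It exists by clause (4). At all other arguments in $H$,
these two functions take the value $\emptyset$.

The family $\bigcup_{i<\omega_1}\calF_i$ has cardinality at most
$\aleph_1<\lambda$. So we can choose $\delta^*\in E$ such that the closure $M$
of $\delta^*$ under this family satisfies $M\cap\lambda=\delta^*$.

An \emph{approximation} is a sequence $\langle(\delta_i,p_i):i\in u\rangle$,
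where $u\subseteq\omega_1$ is finite and $0\in u$, such that
\begin{align}
&\delta_i\in E\cap\delta^*,\quad p_i\subseteq M,\quad p_i\in\calW^i_{\delta_i}
 &&\text{for }i\in u;\label{eq:ap1}\\
&p_k\cup\{\delta_k\}\subseteq p_i&&\text{for }k<i\text{ in }u.\label{eq:ap2}
\end{align}
By Lemma~\ref{lem:game}\,(1), the $\delta_i$ are strictly increasing. We get a
first approximation by setting $u=\{0\}$, $p_0=\emptyset$ and
$\delta_0=D_0(\emptyset)$.

Each of the following four operations turns an approximation into an
approximation. None of them changes an ordinal $\delta_i$ already chosen. In
each case the new objects belong to $M$, and \eqref{eq:ap2} is clearly
preserved. We check that $p_i\in\calW^i_{\delta_i}$ still holds.

\begin{enumerate}
\item[(A)] \emph{Given $k\in u$ and $a\in\cl_{\calF_k}(p_k\cup\delta_k)$, add
$a$ to $p_i$ for all $i\geq k$ in $u$.}

For such $i$ we have $a\in\cl_{\calF_i}(p_i\cup\delta_i)$, so
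Lemma~\ref{lem:game}\,(2) applies.

\item[(B)] \emph{Given consecutive elements $k<m$ of $u$ and $a\in p_m$, add
$g=R_k(p_k,\delta_k,a)$ to $p_i$ for all $i\geq k$ in $u$.}

For $i=k$, use the definition of $R_k$. For $i\geq m$, we have $R_k\in\calF_i$
and $p_k\cup\{\delta_k,a\}\subseteq p_i$. Thus $g\in\cl_{\calF_i}(p_i)$, and
Lemma~\ref{lem:game}\,(2) applies.

\item[(C)] \emph{Given $a\in M$, add $R_k(p_k,\delta_k,a)$ to $p_k$, where
$k=\max u$.}

This is allowed by the definition of $R_k$.

\item[(D)] \emph{Given $i\in\omega_1\setminus u$, let $k=\max(u\cap i)$. Add $i$
to $u$, with $p_i=p_k\cup\{\delta_k\}$ and $\delta_i=D_i(p_i)$. Add $\delta_i$
to $p_m$ for all $m>i$ in $u$.}

At $i$, use the definition of $D_i$. For $m>i$, we have $D_i\in\calF_m$ and
$p_i\subseteq p_m$. Thus $\delta_i\in\cl_{\calF_m}(p_m)$, and
Lemma~\ref{lem:game}\,(2) applies.
\end{enumerate}

We build an $\omega$-sequence of approximations by these operations. Let
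$u_\infty$ be the union of their index sets. For $i\in u_\infty$, let $P_i$ be
the union of the successive values of $p_i$. By bookkeeping we arrange that:
\begin{enumerate}
\item[(i)] for $k\in u_\infty$, the set $P_k$ is closed under $\calF_k$ and
contains $c_{\delta_k}$;
\item[(ii)] if $0<m\in u_\infty$ and $a\in P_m$, then $a=g(\delta_k)$ for some
$k\in u_\infty\cap m$ and $g\in P_k$;
\item[(iii)] if $a\in c_{\delta^*}$, then $a=g(\delta_k)$ for some
$k\in u_\infty$ and $g\in P_k$;
\item[(iv)] $u_\infty=P_0\cap\omega_1$.
\end{enumerate}
These requirements are met by (A), (B), (C) and (D) respectively, where (D) is
applied only to ordinals which already belong to $p_0$. Each stage creates
countably many tasks, and each task can be carried out at any later stage. So
$\omega$ steps suffice.

Let $N=P_0$. Then $N$ is countable and closed under $\calF_0$, and
$\alpha=N\cap\omega_1=u_\infty$ is a limit ordinal. We show by induction on
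$i<\alpha$ that
\begin{equation}\label{eq:levels}
N^i=P_i\quad\text{and}\quad\delta_i(N)=\delta_i.
\end{equation}
By the induction hypothesis, $N^i=\sk(N\cup\{\delta_k:k<i\})$. This set is
contained in $P_i$ by \eqref{eq:ap2} and (i). The reverse inclusion is trivial
for $i=0$. For $i>0$, (ii) shows that each element of $P_i$ has the form
$g(\delta_k)$ with $k<i$ and $g\in P_k=N^k$, and so belongs to $N^i$. Finally,
$c_{\delta_i}\subseteq P_i\cap\lambda\subseteq\delta_i$ by (i) and
Lemma~\ref{lem:game}\,(1). This proves \eqref{eq:levels}, and also shows that
$N^i\cap\lambda\in S_c$.

It remains to consider $N^\alpha=\bigcup_{i<\alpha}P_i$. This set is contained
in $M$, and it contains $c_{\delta^*}$ by (iii). Thus
$c_{\delta^*}\subseteq N^\alpha\cap\lambda\subseteq\delta^*$, so
$N^\alpha\cap\lambda\in S_c$. Hence $N\in T_c$.
\end{proof}

\section{Reflection of ladder systems down to $\LT\kappa$}\label{sec:ladder}

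\begin{Thm}\label{thm:main}
Suppose that $\aleph_2\leq\kappa\leq\lambda$ are regular cardinals. Then
$\WRP(\LT\kappa,2^\lambda)$ implies $\FRP(\LT\kappa,\lambda)$. In particular,
$\WRP$ implies $\FRP$.
\end{Thm}

We keep the notation of Section~\ref{sec:sup}. The next lemma converts an
arbitrary reflection point of $T_c$ into a reflection point of $S_c$ of
uncountable cofinality.

\begin{Lemma}\label{lem:repair}
Suppose that $T_c$ reflects to $X$, where $\omega_1\subseteq X\subseteq H$ and
$|X|<\lambda$. Let $i\leq\omega_1$ be least such that
$\cf(\delta_i(X))>\omega$. Then $S_c$ reflects to $X^i\cap\lambda$.
\end{Lemma}

\begin{proof}
Since $T_c$ reflects to $X$, we have $X=\sk(X)$, so \eqref{eq:iter} applies. The
ordinal $i$ exists because $\delta_{\omega_1}(X)$ has cofinality $\omega_1$. Let
$I=X^i\cap\lambda$ and let $f:[I]^{<\aleph_0}\to I$. We must find a member of
$S_c\cap\ctbl{I}$ closed under $f$.

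For $A\subseteq X$, put
\[
A^+=\sk\bigl(A\cup\{\delta_k(X):k\in A\cap i\}\bigr).
\]
Then $A^+$ is the directed union of the countable sets $s^+$ for finite
$s\subseteq A$. Also $X^+=X^i$, since $i\subseteq X$. Hence, for each finite
$s\subseteq X$, there is a countable $t(s)\subseteq X$ such that
\begin{equation}\label{eq:ts}
f''[s^+\cap\lambda]^{<\aleph_0}\subseteq t(s)^+.
\end{equation}
For $k<i$, the ordinal $\delta_k(X)$ has countable cofinality. So there is a
countable $A_k\subseteq X$ such that
\begin{equation}\label{eq:Ak}
\sk\bigl(A_k\cup\{\delta_l(X):l<k\}\bigr)\cap\lambda
\text{ is cofinal in }\delta_k(X).
\end{equation}
Since $T_c$ reflects to $X$, we can choose $N\in T_c\cap\ctbl{X}$ such that
$t(s)\subseteq N$ for all finite $s\subseteq N$, and $A_k\subseteq N$ for all
$k\in N\cap i$.

Let $m=N\cap i$. This is an ordinal, and $m\leq N\cap\omega_1$. We claim that
$\delta_k(N)=\delta_k(X)$ for all $k<m$. Indeed, if this holds below $k$, then
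\[
\sk\bigl(A_k\cup\{\delta_l(X):l<k\}\bigr)\subseteq N^k\subseteq X^k,
\]
and so it holds at $k$ by \eqref{eq:Ak}.

It follows that $N^m=N^+$. By \eqref{eq:Tc}, the subset $N^+\cap\lambda$ of $I$
belongs to $S_c$. By \eqref{eq:ts}, it is closed under $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be a ladder system on a stationary subset of $E^\lambda_\omega$. By
Proposition~\ref{prop:stat}, $T_c$ is stationary in $\ctbl{H}$. Since
$|H|=2^\lambda$, it reflects to some $X$ with $\omega_1\subseteq X$ and
$|X|<\kappa$. Let $I=X^i\cap\lambda$ be as in Lemma~\ref{lem:repair}. Then $S_c$
reflects to $I$, $|I|\leq|X|<\kappa$, and $\cf(I)>\omega$.
\end{proof}

Let us check that this gives $\FRP(\lambda)$ as worded in \cite{FJSSU}. There
one is given a stationary $E\subseteq E^\lambda_\omega$ and
$g:E\to[\lambda]^{\leq\aleph_0}$. One asks for $J\in[\lambda]^{\aleph_1}$, closed
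under $g$ and with $\cf(J)=\omega_1$, such that every function $f$ on $E\cap J$
with $f(\delta)\in g(\delta)\cap\delta$ is constant on a stationary subset of
$\sup J$.

Let $E'$ be the stationary set of all $\delta\in E$ which are closed under $g$.
Take a ladder system $c$ on $E'$ with $g(\delta)\cap\delta\subseteq c_\delta$.
Suppose that $S_c$ reflects to $I$, where $|I|=\aleph_1$ and $\cf(I)=\omega_1$.
Write $I$ as the union of a continuous increasing chain
$\langle I_\xi:\xi<\omega_1\rangle$ of countable sets with strictly increasing
suprema. Let $J$ be the closure of $I\cup\{\sup I_\xi:\xi<\omega_1\}$ under $g$.
Then $\sup J=\sup I$, since $\sup I$ is a limit of elements of $E'$. For $f$ as
above, $f(\sup I_\xi)\in I_\xi$ for stationarily many $\xi$. Fodor's Lemma now
shows that $J$ is as required.

\begin{Cor}\label{cor:applications}
$\WRP$ implies each of the statements {\rm(a)--(d)} of Theorem~\ref{thm:known}.
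\qed
\end{Cor}

Theorem~\ref{thm:main} can also be read as a construction of non-reflecting
stationary sets. For a singular cardinal $\nu$ of cofinality $\omega$, the
principle $\ADS_\nu$ says that there are cofinal sets $A_\alpha\subseteq\nu$ of
order type $\omega$, for $\alpha<\nu^+$, with the following property: for every
$\gamma<\nu^+$ there is $h:\gamma\to\nu$ such that the sets
$A_\alpha\setminus h(\alpha)$, $\alpha<\gamma$, are pairwise disjoint. It
follows from the weak square principle $\square^*_\nu$ (see \cite{CFM}).

\begin{Cor}\label{cor:ADS}
Suppose that $\nu$ is singular of cofinality $\omega$ and $\ADS_\nu$ holds. Then
some stationary subset of $\ctbl{2^{\nu^+}}$ reflects to no
$X\supseteq\omega_1$ of cardinality $\leq\nu$. Hence $\WRP(\LT\kappa)$ implies
that $\square^*_\nu$ fails for every $\nu>\kappa$ of cofinality $\omega$.
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to refute $\FRP(\LT\nu^+,\nu^+)$. This is
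the usual pressing down argument. Take a ladder system $c$ on
$E^{\nu^+}_\omega\setminus\nu$ with $A_\delta\subseteq c_\delta$. Suppose that
$S_c$ reflects to $I$, where $|I|\leq\nu$ and $\cf(I)>\omega$. Let $h$ be as
above for $\gamma=\sup I$. The map
\[
x\mapsto\min\bigl(A_{\sup x}\setminus h(\sup x)\bigr)
\]
is a choice function on $S_c\cap\ctbl{I}$, so it is constant on a stationary
set. By disjointness, $\sup x$ is constant on that set. This contradicts
$\cf(I)>\omega$.
\end{proof}

\section{Cofinality of reflection points below $\aleph_\omega$}\label{sec:RP}

Below $\aleph_\omega$, we can obtain reflection points of cofinality $\omega_1$
for all stationary sets.

\begin{Thm}\label{thm:RP}
For $2\leq n<\omega$, $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$.
\end{Thm}

We shall turn a counterexample to $\RP(\omega_n)$ into a counterexample to
$\WRP(\omega_{n+1})$. Two known ideas enter the construction. The counting
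argument in Claim~\ref{cl:one} is adapted from Shelah's use of almost disjoint
families to restrict changes of cofinality which preserve the successor cardinal
\cite[Chapter XIII]{ShPF}. The device of letting $\sup N$ determine
$N\cap\omega_1$ is a standard way to control cofinalities of reflection points
(compare \cite{FT}).

Let $\lambda=\omega_n$ and $\theta=\omega_{n+1}$. Fix bijections
$f_\gamma:|\gamma|\to\gamma$ for $\gamma<\theta$. For
$\eta\in E^\theta_\omega$, fix a strictly increasing cofinal map
$e_\eta:\omega\to\eta$, with $e_\eta(0)\geq\lambda$ if $\eta>\lambda$. Fix also
functions $a_\beta:\lambda\to\lambda$, $\beta<\theta$, any two of which agree
only on a bounded set. There are ordinals $t(\beta,\gamma)<\lambda$, for
$\beta<\gamma<\theta$, such that
\begin{equation}\label{eq:t}
a_\beta(\xi)\neq a_{\beta'}(\xi)\quad\text{whenever }\beta<\beta'<\gamma
\text{ and }\max\{t(\beta,\gamma),t(\beta',\gamma)\}\leq\xi<\lambda.
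\end{equation}
To get them, let $t(\beta,\gamma)$ lie above every point at which $a_\beta$
agrees with some $a_{\beta'}$ such that
$f_\gamma^{-1}(\beta')<f_\gamma^{-1}(\beta)$. There are fewer than $\lambda$
such $\beta'$.

The \emph{basic functions} on $\theta$ are the constant $0$, the successor
function, $t$, and the maps
\[
(\gamma,\xi)\mapsto f_\gamma(\xi),\qquad
(\gamma,\beta)\mapsto f_\gamma^{-1}(\beta),\qquad
(\beta,\xi)\mapsto a_\beta(\xi),
\]
with value $0$ where they are otherwise undefined. In this section, $\cl(A)$ is
the closure of $A$ under the basic functions, and $A$ is \emph{closed} if
$A=\cl(A)$. The set $\lambda$ is closed. If $A$ is closed, then $A\cap\omega_1$
is an ordinal and
\begin{equation}\label{eq:segment}
A\cap\gamma=f_\gamma''(A\cap\lambda)\quad\text{for all }
\gamma\in A\setminus\lambda.
\end{equation}

Below, $W$ always denotes a closed subset of $\lambda$ of cardinality $\aleph_1$
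with $\omega_1\subseteq W$. Its \emph{pattern} is
\[
\Sigma(W)=\{k:2\leq k\leq n,\ \cf(W\cap\omega_k)=\omega\}.
\]
Suppose that $x\subseteq\lambda$ is closed, $2\leq k\leq n$, and
$\delta=\sup(x\cap\omega_k)$ has cofinality $\omega$. Then
\[
z_k(x)=\{\min(x\setminus e_\delta(j)):j<\omega\}
\]
is a countable cofinal subset of $x\cap\omega_k$. Now let
$n\in\Sigma\subseteq\{2,\dots,n\}$, and let $x$ be either a countable closed
subset of $\lambda$ or a set $W$ of pattern $\Sigma$. For finite $p\subseteq x$,
put
\begin{align}
K(x,\Sigma,p)&=\cl\Bigl(p\cup\bigcup_{k\in\Sigma}z_k(x)\Bigr),\\
B(x,\Sigma,p)&=\{\beta<\theta:a_\beta''z_n(x)\subseteq K(x,\Sigma,p)\}.
\end{align}
The set $K(x,\Sigma,p)$ is countable.

\begin{Lemma}\label{lem:cover}
Suppose that $W$ has pattern $\Sigma$, where $n\in\Sigma$.

{\rm(1)} If $x\subseteq W$ is countable and closed, and contains $z_k(W)$ for
all $k\in\Sigma$, then $B(x,\Sigma,p)=B(W,\Sigma,p)$ for all finite
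$p\subseteq x$.

{\rm(2)} Every countable $A\subseteq W$ is contained in $K(W,\Sigma,p)$ for some
finite $p\subseteq W$.
\end{Lemma}

\begin{proof}
(1): For $k\in\Sigma$, we have $\sup(x\cap\omega_k)=\sup(W\cap\omega_k)$, and
then $z_k(x)=z_k(W)$.

(2): We prove the assertion for $A\subseteq W\cap\omega_k$ by induction on
$k=1,\dots,n$. For $k=1$, take $p=\{\gamma\}$ with
$A\subseteq\gamma<\omega_1$.

Suppose that $k>1$. If $k\in\Sigma$, let $\Gamma=z_k(W)$. Otherwise
$\cf(W\cap\omega_k)=\omega_1$, and we let $\Gamma$ consist of a single element
of $W\cap\omega_k$ above all elements of $A$. The set
\[
A'=\{f_\gamma^{-1}(\beta):\gamma\in\Gamma,\ \beta\in A\cap\gamma\}
\]
is a countable subset of $W\cap\omega_{k-1}$, and
$A\subseteq\cl(A'\cup\Gamma)$. Let $p'$ be given by the induction hypothesis for
$A'$. Take $p=p'$ if $k\in\Sigma$, and $p=p'\cup\Gamma$ otherwise.
\end{proof}

\begin{Lemma}\label{lem:homog}
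Suppose that $\RP(\lambda)$ fails. Then there are a stationary
$S\subseteq\ctbl{\lambda}$ consisting of closed sets, and a set $\calP$ of
patterns each containing $n$, such that:
\begin{enumerate}
\item[\rm(1)] if $S$ reflects to $W$, then $\Sigma(W)\in\calP$;
\item[\rm(2)] if $\Sigma\in\calP$, then every stationary subset of $S$ reflects
to some $W$ of pattern $\Sigma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with a counterexample to $\RP(\lambda)$ consisting of closed sets, and go
through the finitely many $\Sigma\subseteq\{2,\dots,n\}$. If the current set has
a stationary subset which reflects to no $W$ of pattern $\Sigma$, pass to such a
subset. Otherwise put $\Sigma$ into $\calP$. The final set $S$ satisfies (1) and
(2). It reflects to no $W$ with $\cf(W)=\omega_1$, so by (2) every member of
$\calP$ contains $n$.
\end{proof}

For the next two lemmas, assume that $\RP(\lambda)$ fails, and fix $S$ and
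$\calP$ as above. Fix also pairwise disjoint stationary sets
$E_\alpha\subseteq E^\theta_\omega$, $\alpha<\omega_1$. Let $T$ be the set of
all countable closed $N\subseteq\theta$ such that:
\begin{enumerate}
\item[(T1)] $N\cap\lambda\in S$ and $\sup N\in E_{N\cap\omega_1}$;
\item[(T2)] for every $\Sigma\in\calP$, there are a finite
$p\subseteq N\cap\lambda$ and $\iota\in N\cap\omega_1$ such that
$N\cap B(N\cap\lambda,\Sigma,p)$ is cofinal in $N$ and has order type
$\leq\iota$.
\end{enumerate}

\begin{Lemma}\label{lem:nonrefl}
$T$ reflects to no $X\in[\theta]^{\aleph_1}$ with $\omega_1\subseteq X$.
\end{Lemma}

\begin{proof}
Suppose that $T$ reflects to such an $X$. Then $W=X\cap\lambda$ is closed and
$S$ reflects to $W$. Thus $\Sigma=\Sigma(W)$ belongs to $\calP$. By Fodor's
Lemma there is a set $T'\subseteq T$, stationary in $\ctbl{X}$, on which the
same $p$ and $\iota$ witness (T2) for $\Sigma$. We may assume that every member
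of $T'$ contains $z_k(W)$ for all $k\in\Sigma$.

Let $B=B(W,\Sigma,p)$. By Lemma~\ref{lem:cover}\,(1), for every $N\in T'$ the
set $N\cap B$ is cofinal in $N$ and has order type $\leq\iota$. Every countable
subset of $X$ is contained in a member of $T'$. Hence
$\otp(X\cap B)\leq\iota$, and in particular $X\cap B$ is countable.

Choose $N,N'\in T'$, both containing $X\cap B$, with
$N\cap\omega_1\neq N'\cap\omega_1$. Then $\sup N=\sup(X\cap B)=\sup N'$. This
contradicts (T1), as the sets $E_\alpha$ are disjoint.
\end{proof}

\begin{Lemma}\label{lem:Tstat}
If $2^{\aleph_0}\leq\lambda$, then $T$ is stationary in $\ctbl{\theta}$.
\end{Lemma}

\begin{proof}
Let $F:[\theta]^{<\aleph_0}\to\theta$. Write $\cl_F$ for closure under $F$ and
the basic functions.

\begin{Claim}\label{cl:one}
For every $\eta\in E^\theta_\omega$ above $\lambda$, there are $x\in S$, finite
sets $p_\Sigma\subseteq x$ and ordinals $\iota_\Sigma\in x\cap\omega_1$, for
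$\Sigma\in\calP$, such that
\begin{equation}\label{eq:trace}
\cl_F(x\cup\ran e_\eta)\cap\lambda=x
\end{equation}
and, for all $\Sigma\in\calP$ and $\gamma\in\ran e_\eta$,
\begin{equation}\label{eq:fiber}
\gamma\in B(x,\Sigma,p_\Sigma)\quad\text{and}\quad
\otp\bigl((f_\gamma''x)\cap B(x,\Sigma,p_\Sigma)\bigr)\leq\iota_\Sigma.
\end{equation}
\end{Claim}

\noindent$\vdash$\ \ Club many $x\in\ctbl{\lambda}$ satisfy \eqref{eq:trace}.
Fix $\Sigma\in\calP$. Let $S'$ be the set of $x\in S$ which satisfy
\eqref{eq:trace} but have no $p_\Sigma$ and $\iota_\Sigma$ as required. Since
$\calP$ is finite, it suffices to show that $S'$ is nonstationary.

Suppose that $S'$ is stationary. By Lemma~\ref{lem:homog}\,(2), it reflects to
some $W$ of pattern $\Sigma$. Every finite subset of $W$ lies in a member of
$S'\cap\ctbl{W}$, so
\begin{equation}\label{eq:traceW}
\cl_F(W\cup\ran e_\eta)\cap\lambda=W.
\end{equation}
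In particular, $\bigcup\{a_\gamma''z_n(W):\gamma\in\ran e_\eta\}$ is a countable
subset of $W$. By Lemma~\ref{lem:cover}\,(2), it is contained in
$K=K(W,\Sigma,p)$ for some finite $p\subseteq W$. Let $B=B(W,\Sigma,p)$. Then
$\ran e_\eta\subseteq B$.

Fix $\gamma\in\ran e_\eta$. For $\beta\in(f_\gamma''W)\cap B$, we have
$t(\beta,\gamma)\in W$ by \eqref{eq:traceW}. Since $z_n(W)$ is cofinal in $W$,
we can choose $w_\beta\in z_n(W)$ with $w_\beta\geq t(\beta,\gamma)$. The map
\[
\beta\mapsto\bigl(w_\beta,a_\beta(w_\beta)\bigr)
\]
is one-to-one by \eqref{eq:t}. Its values lie in the countable set
$z_n(W)\times K$, by the definition of $B$. Thus $(f_\gamma''W)\cap B$ is
countable.

Choose $\iota<\omega_1$ which bounds the order types of these sets for all
$\gamma\in\ran e_\eta$. Take $x\in S'\cap\ctbl{W}$ which contains
$p\cup\{\iota\}$ and all $z_k(W)$, $k\in\Sigma$. By Lemma~\ref{lem:cover}\,(1),
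\eqref{eq:fiber} holds for $x$ with $p_\Sigma=p$ and $\iota_\Sigma=\iota$. This
contradicts $x\in S'$.\hfill$\dashv$

\medskip
By Hausdorff's formula, $\lambda^{\aleph_0}=\lambda\cdot2^{\aleph_0}=\lambda$.
So there is a stationary $E^*\subseteq E^\theta_\omega\setminus\lambda$ such
that the same $x$ and $\langle p_\Sigma,\iota_\Sigma:\Sigma\in\calP\rangle$
satisfy Claim~\ref{cl:one} for all $\eta\in E^*$. The set $E^*$ need not meet
$E_{x\cap\omega_1}$. We get around this by a standard tree argument.

\begin{Claim}\label{cl:branch}
There is a club $C\subseteq\theta$ such that every
$\zeta\in C\cap E^\theta_\omega$ has a cofinal map $b:\omega\to\zeta$, each of
whose finite initial segments is an initial segment of some $e_\eta$ with
$\eta\in E^*$.
\end{Claim}

\noindent$\vdash$\ \ Let $U$ be the set of finite sequences $s$ such that
$\{\eta\in E^*:s\subseteq e_\eta\}$ is stationary. It contains the empty
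sequence. Suppose that $s\in U$ and $\xi<\theta$. For stationarily many
$\eta\in E^*$, some finite initial segment of $e_\eta$ properly extends $s$ and
has last entry above $\xi$. By Fodor's Lemma, one such sequence occurs
stationarily often. Call it $r(s,\xi)$; it belongs to $U$.

Let $C$ be the club of limit ordinals $\zeta<\theta$ such that
$r(s,\xi)\in\zeta^{<\omega}$ for all $s\in U\cap\zeta^{<\omega}$ and
$\xi<\zeta$. For $\zeta\in C\cap E^\theta_\omega$, put $s_0=\emptyset$,
$s_{j+1}=r(s_j,e_\zeta(j))$ and $b=\bigcup_{j<\omega}s_j$.\hfill$\dashv$

\medskip
Choose $\zeta\in C\cap E_{x\cap\omega_1}$ above $\lambda$ with
$\cl_F(\zeta)=\zeta$. Let $b$ be as in Claim~\ref{cl:branch}, and put
$N=\cl_F(x\cup\ran b)$. Then $\sup N=\zeta$. Every finite subset of $\ran b$ is
contained in $\ran e_\eta$ for some $\eta\in E^*$. Hence $N\cap\lambda=x$ by
\eqref{eq:trace}, and (T1) holds.

Let $\Sigma\in\calP$ and $B=B(x,\Sigma,p_\Sigma)$. Every $\gamma\in\ran b$
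satisfies \eqref{eq:fiber}. So $\ran b\subseteq B$, and $N\cap B$ is cofinal in
$N$. By \eqref{eq:segment} and \eqref{eq:fiber}, for $\gamma\in\ran b$,
\[
\otp(N\cap B\cap\gamma)=\otp\bigl((f_\gamma''x)\cap B\bigr)\leq\iota_\Sigma.
\]
These initial segments exhaust $N\cap B$, so $\otp(N\cap B)\leq\iota_\Sigma$.
This proves (T2). Thus $N$ is a member of $T$ closed under $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RP}]
Assume $\WRP(\theta)$. Then $\WRP(\omega_2)$ holds, so
$2^{\aleph_0}\leq\aleph_2\leq\lambda$ by Theorem~\ref{thm:Tod}. If
$\RP(\lambda)$ failed, then by Lemmas \ref{lem:nonrefl} and \ref{lem:Tstat} the
set $T$ would be a counterexample to $\WRP(\theta)$.
\end{proof}

\begin{Cor}
$\WRP(\omega_n)$ holds for all $2\leq n<\omega$ if and only if $\RP(\omega_n)$
holds for all $2\leq n<\omega$.\qed
\end{Cor}

The bound $\aleph_\omega$ is essential to the induction in
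Lemma~\ref{lem:cover}\,(2) and to the finiteness of the set of patterns in
Lemma~\ref{lem:homog}. We do not know whether $\WRP$ implies
$\RP(\aleph_{\omega+1})$.

\end{document}
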